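\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\BiRic}{\operatorname{BiRic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\n}{\mathbf n}
\newcommand{\sff}{\mathrm{II}}

\begin{document}
\title{Dihedral rigidity for bi-Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dihedral rigidity theorem for bi-Ricci curvature in every dimension. Let $N$ be a closed connected oriented manifold and $P\subset\R^2$ a convex polygon. Suppose that a metric on $N\times P$ has nonnegative bi-Ricci curvature, mean convex faces, and dihedral angles at most the angles of $P$. Then it is isometric to the product of a closed manifold and a flat polygon with the angles of $P$. For smooth mean convex boundaries we obtain a sharp systolic inequality. No spin condition is needed, and the faces are not assumed to be $2$-convex.
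\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold, $n\geq3$, with sectional curvature $K$. The $m$-intermediate curvature of an orthonormal frame $e_1,\dots,e_n$ is
\[
C_m(e_1,\dots,e_m)=\sum_{p=1}^m\sum_{q=p+1}^nK(e_p,e_q).
\]
Thus $C_1$ is the Ricci curvature and $C_{n-1}$ is half the scalar curvature. The case $m=2$ is the bi-Ricci curvature of Shen--Ye \cite{SY},
\begin{equation}
\BiRic(e_1,e_2)=\Ric(e_1,e_1)+\Ric(e_2,e_2)-K(e_1,e_2).
\end{equation}
We write $b(x)$ for the minimum of $\BiRic$ over orthonormal pairs at $x$. Mean curvatures of boundaries are taken with respect to the outward normal, so Euclidean balls are mean convex.

Brendle--Hirsch--Johne \cite{BHJ} extended the Geroch conjecture to these curvatures: for $n\leq7$, no metric on $N^{n-m}\times\mathbb T^m$ has $C_m>0$. For scalar curvature, the Geroch conjecture has a counterpart with boundary, Gromov's dihedral rigidity conjecture \cite{Gro14,Gro23}, in which the torus is replaced by a convex polytope. This raises the question whether $N^{n-m}\times P^m$ is likewise rigid under $C_m\geq0$, mean convexity of the faces, and comparison of dihedral angles. For $m=1$ this is the splitting theorem of Kasue \cite{Kasue}, and for $m\geq n-1$ it is a question about scalar curvature. To our knowledge it has been open for all $2\leq m\leq n-2$. We answer it for $m=2$ in all dimensions.

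Let $P$ be a convex polygon with interior angles $\alpha_1,\dots,\alpha_k$; indices are taken modulo $k$. A compact connected oriented manifold with corners $M^n$ is \emph{of type $P$} if it has the following two properties. First, its boundary consists of connected faces $F_1,\dots,F_k$, which meet only along pairwise disjoint closed connected edges $E_i=F_i\cap F_{i+1}$. Second,
\[
0\neq[E_1]\in H_{n-2}(M;\R).
\]
The basic example is $N\times P$, with $N$ closed, connected and oriented.

\begin{theorem}\label{thm:polygon}
Let $M^n$, $n\geq3$, be of type $P$, and let $g$ be a smooth metric on $M$. Suppose that
\begin{itemize}
\item (bi-Ricci curvature) $\BiRic\geq0$ on $M$;
\item (faces) $H_{F_i}\geq0$ for every $i$;
\item (edges) the dihedral angle along $E_i$ is everywhere at most $\alpha_i$.
\end{itemize}
Then $(M,g)$ is isometric to a product $N\times Q$, where $N$ is closed and $Q\subset\R^2$ is a convex polygon with angles $\alpha_1,\dots,\alpha_k$.
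\end{theorem}

Dihedral rigidity for scalar curvature has been studied with minimal hypersurfaces by Li \cite{Li20,Li24}, and with Dirac operators by Wang--Xie--Yu \cite{WXY} and Brendle \cite{Bre}. The comparison theorem for smooth boundaries was proved without a spin condition by Wang--Wang--Zhu \cite{WWZ} up to dimension four, and by Wang--Wang--Xie--Zhu \cite{WWXZ} in all dimensions. For intermediate curvature, Chu--Kwong--Lee \cite{CKL} and Xu \cite{Xu} studied rigidity on closed manifolds. The closest result with boundary is due to Chow--Johne--Wan \cite{CJW}. They exclude $C_m>0$ on partial torical bands with strictly $m$-convex boundary, by doubling. Theorem~\ref{thm:polygon} requires only mean convexity and allows arbitrary convex angles, so doubling and reflection are not available.

The proof rests on the capillary construction of Gromov \cite{Gro23} and Wang--Wang--Zhu \cite{WWZ}. To pass from corners to smooth boundaries we use a technique of Wang--Xie \cite{WX}: round the edges, record the turning of the normal by a circle-valued map, and remove the error with a Robin eigenfunction. Two further difficulties arise here. First, bi-Ricci curvature changes by a full Hessian under a conformal deformation, so the eigenfunction cannot serve as a conformal factor. We use a small power of it as a weight. Second, the capillary hypersurface may be singular when $n\geq5$, and the conformal blow-up used for scalar curvature is unavailable for the same reason. We therefore do not slice a second time. We test stability with the flux of a $p$-harmonic type equation, with $p$ close to $1$. This flux has enough integrability to cut off the singular set. For smooth stable hypersurfaces, the pairing of harmonic forms with bi-Ricci curvature goes back to Tanno \cite{Tanno}.

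The argument also gives a comparison theorem for smooth boundaries. A map $f\colon\partial M\to\sph^1$ to the unit circle is called \emph{essential} if its regular fibers are nonzero in $H_{n-2}(M;\R)$. By Lefschetz duality, this means that $f^*[\sph^1]$ does not extend to a class in $H^1(M;\R)$.

\begin{theorem}\label{thm:smooth}
Let $(M^n,g)$, $n\geq3$, be compact, connected and oriented, with smooth boundary, and let $f\colon\partial M\to\sph^1$ be smooth and essential. Suppose that
\begin{itemize}
\item $\BiRic\geq0$ on $M$;
\item $H_{\partial M}\geq|df|$ on $\partial M$.
\end{itemize}
Then $H_{\partial M}\equiv|df|$ and $b\equiv0$.
\end{theorem}

\begin{corollary}\label{cor:systole}
Let $(M^n,g)$ be a compact connected oriented manifold with smooth boundary, $\BiRic\geq0$ and $H_{\partial M}>0$. If $\xi\in H^1(\partial M;\Z)$ does not extend to a class in $H^1(M;\R)$, then
\[
\inf\Big\{\frac1{\xi(c)}\int_cH_{\partial M}\,ds:\ c\text{ a loop in }\partial M,\ \xi(c)>0\Big\}\leq2\pi .
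\]
\end{corollary}

Equality holds on $\sph^{n-2}\times D$ for every strictly convex plane domain $D$. For scalar curvature and torical boundaries, sharp boundary systolic inequalities were proved by Brendle--Hung \cite{BH}.

In Theorem~\ref{thm:smooth}, bi-Ricci curvature cannot be replaced by Ricci curvature when $n\geq4$. Put $a=\frac3{4(n-2)}$ and consider
\[
dr^2+\sin^2r\,d\varphi^2+\tfrac14e^{2a(1-\cos r)}g_{\sph^{n-2}},\qquad r\leq r_0 .
\]
At $r=0$ the Ricci eigenvalues are $\frac14$ and $4(n-3)-2a$, so $\Ric>0$ for small $r_0$. However, $H_{\partial M}/|d\varphi|=\cos r_0+\frac34\sin^2r_0>1$.

We do not treat $3\leq m\leq n-2$, where one would have to continue slicing inside a singular hypersurface. We also do not claim a splitting in Theorem~\ref{thm:smooth}.

Section~\ref{sec:reduce} reduces Theorem~\ref{thm:smooth} and the comparison part of Theorem~\ref{thm:polygon} to a strict weighted statement, Theorem~\ref{thm:strict}. That statement is proved in Section~\ref{sec:capillary}. Section~\ref{sec:rigidity} establishes the splitting in Theorem~\ref{thm:polygon}.

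\section{Reduction to a strict weighted comparison}\label{sec:reduce}

Throughout, $\eta$ is the outward unit normal of $\partial M$. Both main theorems follow from the next result.

\begin{theorem}\label{thm:strict}
Let $(M^n,g)$, $n\geq3$, be compact, connected and oriented, with smooth boundary. Suppose that $f\colon\partial M\to\sph^1$ and $\ell\colon M\to\R$ are smooth and satisfy
\begin{equation}\label{eq:strict}
\Delta\ell+n|\nabla\ell|^2<b\quad\text{on }M,\qquad H_{\partial M}+\partial_\eta\ell>|df|\quad\text{on }\partial M .
\end{equation}
Then $f$ is not essential.
\end{theorem}

It is convenient to restate this in terms of the quadratic form
\[
\mathcal Q(\phi)=\int_M\Big(\frac1n|\nabla\phi|^2+b\,\phi^2\Big)+\int_{\partial M}\big(H_{\partial M}-|df|\big)\phi^2 .
\]

\begin{lemma}\label{lem:spectral}
If $\mathcal Q(\phi)>0$ for every nonzero $\phi\in H^1(M)$, then $f$ is not essential.
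\end{lemma}

\begin{proof}
The lowest eigenvalue of $\mathcal Q$ is positive. It stays positive if we replace the two potentials by uniformly close smooth functions $b'<b$ and $h'<H_{\partial M}-|df|$. Let $u>0$ be the first eigenfunction of the new form, so that
\[
-\tfrac1n\Delta u+b'u=\lambda u,\qquad\tfrac1n\partial_\eta u+h'u=0,\qquad\lambda>0 .
\]
Then $\ell=\frac1n\log u$ satisfies $\Delta\ell+n|\nabla\ell|^2=b'-\lambda$ and $\partial_\eta\ell=-h'$. Hence \eqref{eq:strict} holds.
\end{proof}

\subsection{Smooth boundaries}

Under the hypotheses of Theorem~\ref{thm:smooth}, both potentials of $\mathcal Q$ are nonnegative. If either were positive somewhere, $\mathcal Q$ would be positive definite, contrary to Lemma~\ref{lem:spectral}. This proves Theorem~\ref{thm:smooth}.

Suppose that Corollary~\ref{cor:systole} fails. Then there is $\kappa<1$ such that $\kappa\int_cH_{\partial M}\geq2\pi\xi(c)$ for all loops $c$. Let $\omega$ be a closed form representing $2\pi\xi$. On each component of $\partial M$ fix a base point, and set
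\[
w(x)=\inf_c\Big(\kappa\int_cH_{\partial M}\,ds-\int_c\omega\Big),
\]
where $c$ runs over paths from the base point to $x$. The infimum is finite, because loops contribute nonnegative amounts. Concatenating paths shows that $w$ is Lipschitz and that $|\omega+dw|\leq\kappa H_{\partial M}$ almost everywhere. After mollifying $w$, the form $\omega+dw$ integrates to a smooth essential map with $|df|<H_{\partial M}$. This contradicts Theorem~\ref{thm:smooth}.

\subsection{Boundaries with corners}

We next deduce the comparison part of Theorem~\ref{thm:polygon}.

\begin{proposition}\label{prop:equality}
Under the hypotheses of Theorem~\ref{thm:polygon}, every face is minimal, the dihedral angle along $E_i$ equals $\alpha_i$, and $b\equiv0$.
\end{proposition}

Put $\beta_i=\pi-\alpha_i$, so that $\sum\beta_i=2\pi$. The scheme of the proof is that of \cite[Section 2.2]{WX}. In this subsection, constants do not depend on the small parameter $\rho$.

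\subsubsection{First step: rounding the edges}

Extend $M$ and its faces slightly. Let $u_i$ be the signed distance to the extension of $F_i$, negative inside $M$. Near $E_i$, let $\beta\in(0,\pi)$ be the angle between $\nabla u_i$ and $\nabla u_{i+1}$. This is a smooth function, and $\beta\geq\beta_i$ on $E_i$.

Fix a smooth convex function $\Lambda$ with $\Lambda(s)=\max(s,0)$ for $|s|\geq1$. Near $E_i$, set
\[
u=u_i+\rho\,\Lambda\Big(\frac{u_{i+1}-u_i}\rho\Big).
\]
Replacing $M$ by $\{u\leq0\}$ near each edge gives a domain $M_\rho\subset M$ with smooth boundary. Its boundary consists of parts of the faces and of the strips
\[
S_i=\{u=0,\ |u_{i+1}-u_i|\leq\rho\}\cong E_i\times[-1,1].
\]
Each strip lies within distance $C\rho$ of $E_i$ and has area at most $C\rho$.

On $S_i$ write $t=\Lambda'\in[0,1]$ and $\zeta=\nabla u_{i+1}-\nabla u_i$. Then
\[
V:=\nabla u=(1-t)\nabla u_i+t\nabla u_{i+1},\qquad
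\nabla t=\frac{\Lambda''}\rho\,\zeta,\qquad
\nabla^2u=\frac{\Lambda''}\rho\,\zeta\otimes\zeta+O(1).
\]
The length of $V$ is bounded below, and the part of $\zeta$ tangent to $S_i$ has length $\sin\beta/|V|$. Consequently,
\[
H_{\partial M_\rho}=\kappa+O(1),\qquad\text{where }\ \kappa=\frac{\Lambda''\sin^2\beta}{\rho|V|^3}.
\]
Let $\vartheta=\vartheta(t,\beta)\in[0,\beta]$ be the angle from $\nabla u_i$ to $V$. Since $\partial_t\vartheta=\sin\beta/|V|^2$, we have $|d\vartheta|=\kappa+O(1)$ along $S_i$. Define
\[
f_\rho=\exp\Big(\sqrt{-1}\,\Big(\beta_1+\dots+\beta_{i-1}+\frac{\beta_i}\beta\,\vartheta\Big)\Big)\quad\text{on }S_i,
\]
and extend $f_\rho$ by constants over the rest of the faces. This map is smooth. Its regular fibers are homologous to an edge, so it is essential. On $S_i$ we have $\beta\geq\beta_i-C\rho$ and $\kappa\leq C/\rho$. Therefore
\begin{equation}\label{eq:strip}
H_{\partial M_\rho}-|df_\rho|\geq\Big(1-\frac{\beta_i}\beta\Big)\kappa-C\geq-C_1 .
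\end{equation}
Outside $S=\bigcup S_i$, the left-hand side equals $H_{F_i}\geq0$.

\subsubsection{Second step: absorbing the error}

A fixed vector field pointing outward along all faces is uniformly transverse to $\partial M_\rho$. In its flow coordinates, the boundaries $\partial M_\rho$ are graphs with uniformly bounded Lipschitz constants. Hence the Poincar\'e and trace inequalities on $M_\rho$ hold with uniform constants. In particular, if $\bar\phi$ is the mean of $\phi$ over $M_\rho$, then
\[
\|\phi-\bar\phi\|_{L^{2(n-1)/(n-2)}(\partial M_\rho)}\leq C\|\nabla\phi\|_{L^2(M_\rho)} .
\]
Let $h$ be a function supported in $S$ and bounded independently of $\rho$. By H\"older's inequality,
\[
\int_Sh\phi^2\geq\bar\phi^2\int_Sh-C\rho^{\frac n{2(n-1)}}|\bar\phi|\,\|\nabla\phi\|_{L^2}-C\rho^{\frac1{n-1}}\|\nabla\phi\|_{L^2}^2 .
\]
Since $\rho^{n/(n-1)}=o(\rho)$, it follows for small $\rho$ that
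\begin{equation}\label{eq:absorb}
\int_Sh\phi^2\geq\Big(\int_Sh-o(\rho)\Big)\bar\phi^2-\frac1{4n}\|\nabla\phi\|_{L^2}^2 .
\end{equation}
Let $\mathcal Q_\rho$ be the quadratic form of $(M_\rho,g,f_\rho)$.

Suppose that $b$ or some $H_{F_i}$ is positive at a point, which we may take away from the edges. The Poincar\'e and trace inequalities give a constant $c>0$ with
\[
\frac1{4n}\|\nabla\phi\|_{L^2}^2+\int_{M_\rho}b\,\phi^2+\int_{\partial M_\rho\setminus S}H_{\partial M_\rho}\phi^2\geq c\,\bar\phi^2 .
\]
By \eqref{eq:strip}, and \eqref{eq:absorb} with $h=-C_1\mathbf 1_S$, we get $\mathcal Q_\rho(\phi)\geq\frac1{2n}\|\nabla\phi\|_{L^2}^2+(c-C\rho)\bar\phi^2$.

Suppose instead that $\beta>\beta_i$ at a point of $E_i$. By \eqref{eq:strip}, we have $H_{\partial M_\rho}-|df_\rho|\geq c/\rho$ on a set $S'\subset S_i$ of area at least $c\rho$. Fix $G$ so large that $h=G\mathbf 1_{S'}-C_1\mathbf 1_S$ has integral at least $\rho$. For small $\rho$ we have $h\leq H_{\partial M_\rho}-|df_\rho|$. So \eqref{eq:absorb} gives $\mathcal Q_\rho(\phi)\geq\frac1{2n}\|\nabla\phi\|_{L^2}^2+\frac\rho2\bar\phi^2$.

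In both cases $\mathcal Q_\rho$ is positive definite for small $\rho$, which contradicts Lemma~\ref{lem:spectral}. Thus Theorem~\ref{thm:strict} implies Proposition~\ref{prop:equality}.

\section{Weighted capillary hypersurfaces}\label{sec:capillary}

We prove Theorem~\ref{thm:strict} by contradiction. Assume that $f$ is essential, and choose $\delta>0$ with
\begin{equation}\label{eq:delta}
\Delta\ell+n|\nabla\ell|^2\leq b-\delta .
\end{equation}

\subsection{First step: a stable capillary hypersurface}

Choose antipodal regular values $o,-o\in\sph^1$ of $f$, and let $\Psi\colon\partial M\to[0,\pi]$ be the distance from $f$ to $o$. Fix $\sigma>0$ so small that $df\neq0$ wherever $\Psi\leq4\sigma$ or $\Psi\geq\pi-4\sigma$, and that
\[
H_{\partial M}+\partial_\eta\ell>\frac\pi{\pi-10\sigma}\,|df| .
\]
For small $\tau>0$, take a smooth function $\theta\colon\partial M\to[\tau,\pi-\tau]$ that depends only on $\Psi$, with slope at most $\pi/(\pi-10\sigma)$, such that
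\[
\theta=\tau\ \text{ on }\{\Psi\leq4\sigma\},\qquad\theta=\pi-\tau\ \text{ on }\{\Psi\geq\pi-4\sigma\}.
\]
Then
\begin{equation}\label{eq:theta}
H_{\partial M}+\partial_\eta\ell>|\nabla\theta| .
\end{equation}
For a set $\Omega\subset M$ of finite perimeter, put
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega\cap\mathring M}e^\ell-\int_{\partial^*\Omega\cap\partial M}e^\ell\cos\theta .
\]

\begin{lemma}\label{lem:existence}
If $\tau$ is small, then $\mathcal A$ has a local minimizer $\Omega$ that contains a neighborhood of $\{\Psi<3\sigma\}$ and misses a neighborhood of $\{\Psi>\pi-3\sigma\}$.
\end{lemma}

\begin{proof}
Let $d$ be the distance to $\partial M$. Extend $\mu=\cos\Psi-\cos3\sigma$ to a collar so that it is constant along normals. Put $s_0=\cos2\sigma-\cos3\sigma$, and for small $\epsilon>0$ define
\[
U=\{d<\epsilon(\mu-s_0)\}\subset U'=\{d<\epsilon\mu\},\qquad Y=\frac{\nabla(d-\epsilon\mu)}{|\nabla(d-\epsilon\mu)|}.
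\]
On $U'$ we have $e^{-\ell}\dv(e^\ell Y)=-H_{\partial M}-\partial_\eta\ell+O(\epsilon)$. Fix $\epsilon$ so that this is negative. On $\partial M\cap(U'\setminus U)=\{2\sigma\leq\Psi<3\sigma\}$, the gradient of $\mu$ is bounded away from zero. Hence, if $\tau$ is small, on this set
\[
-\langle Y,\eta\rangle=(1+\epsilon^2|\nabla\mu|^2)^{-1/2}\leq\cos\tau .
\]
Let $\Omega\supset U$ and $E=U'\setminus\Omega$. The divergence theorem on $E$ gives
\[
\mathcal A(\Omega\cup U')-\mathcal A(\Omega)\leq\int_E\dv(e^\ell Y)+\int_{\partial^*E\cap\partial M}e^\ell\big(-\langle Y,\eta\rangle-\cos\tau\big).
\]
The right-hand side is negative unless $E$ is null. Define $\widetilde U\subset\widetilde U'$ in the same way, with $\pi-\Psi$ in place of $\Psi$. The same argument applies there to $M\setminus\Omega$.

Since $|\cos\theta|\leq\cos\tau<1$, the direct method gives a minimizer of $\mathcal A$ among sets containing $U$ and disjoint from $\widetilde U$. By the above, it contains $U'$ and is disjoint from $\widetilde U'$. Its boundary therefore stays away from both obstacles.
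\end{proof}

The functional $\mathcal A$ is the ordinary capillary energy of the metric $e^{2\ell/(n-1)}g$. We use the following regularity theorem for its local minimizers \cite{Taylor,DPM,CEL}; see also \cite{WWXZ}. \emph{If the prescribed angle is smooth and takes values in $(0,\pi)$, then outside a closed set $\mathcal S$ of Hausdorff dimension at most $n-4$, the closure of $\partial^*\Omega\cap\mathring M$ is a smooth hypersurface $\Sigma$ with $\partial\Sigma=\Sigma\cap\partial M$, meeting $\partial M$ at the prescribed angle.} In \cite{CEL} the bound is improved to $n-5$, which we do not need.

Comparison with balls gives $|\Sigma\cap B_r|\leq Cr^{n-1}$. Cover $\mathcal S$ by finitely many balls with $\sum r_i^{n-7/2}$ arbitrarily small, and take the minimum of the usual cutoff functions. This produces Lipschitz functions $0\leq\chi_j\leq1$, with compact support in $\Sigma$, such that
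\begin{equation}\label{eq:cutoff}
\chi_j\to1\ \text{ almost everywhere},\qquad\int_\Sigma|\nabla\chi_j|^{5/2}\to0 .
\end{equation}

Let $\nu$ be the unit normal of $\Sigma$ pointing out of $\Omega$, and put $A=\nabla\nu$ and $H=\tr A$. Let $\n$ be the outward conormal of $\partial\Sigma$ in $\Sigma$, and $H_{\partial\Sigma}=\dv_{\partial\Sigma}\n$. Let $\bar\nu$ be the outward conormal of the wetted region $W=\partial^*\Omega\cap\partial M$. The first variation gives
\[
H=-\partial_\nu\ell,\qquad\n=\cos\theta\,\bar\nu+\sin\theta\,\eta,\qquad\nu=\sin\theta\,\bar\nu-\cos\theta\,\eta .
\]
The second variation (cf. \cite{RS,WWZ}) gives, for compactly supported Lipschitz $\phi$,
\begin{equation}\label{eq:second}
\begin{split}
0\leq{}&\int_\Sigma e^\ell\Big(|\nabla\phi|^2-\big(\Ric(\nu,\nu)+|A|^2-\nabla^2\ell(\nu,\nu)\big)\phi^2\Big)\\
&-\int_{\partial\Sigma}e^\ell\Big(q-\frac{\partial_{\bar\nu}\theta}{\sin\theta}\Big)\phi^2 .
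\end{split}
\end{equation}
Here, with $\sff=\nabla\eta$,
\begin{equation}\label{eq:q}
q=\frac{\sff(\bar\nu,\bar\nu)}{\sin\theta}+\cot\theta\,A(\n,\n)=\frac{H_{\partial M}}{\sin\theta}-H_{\partial\Sigma}+\cot\theta\,H .
\end{equation}
The second expression follows by taking the divergence of $\eta=\sin\theta\,\n-\cos\theta\,\nu$ along $\partial\Sigma$.

\begin{lemma}\label{lem:stability}
Every compactly supported Lipschitz function $\psi$ on $\Sigma$ satisfies
\begin{align*}
0\leq{}&\int_\Sigma\Big(1+\frac1{2(n-2)}\Big)|\nabla\psi|^2+\int_{\partial\Sigma}H_{\partial\Sigma}\,\psi^2\\
&+\int_\Sigma\big(b-\delta-\Ric(\nu,\nu)-|A|^2-(n-1)H^2\big)\psi^2 .
\end{align*}
\end{lemma}

\begin{proof}
Since $H=-\partial_\nu\ell$, we have
\[
\nabla^2\ell(\nu,\nu)=\Delta\ell-\Delta_\Sigma\ell+H^2,\qquad\cot\theta\,H=\frac{\partial_\eta\ell}{\sin\theta}-\partial_\n\ell .
\]
Substitute $\phi=e^{-\ell/2}\psi$ in \eqref{eq:second} and integrate $-\psi^2\Delta_\Sigma\ell$ by parts. The terms containing $\partial_\n\ell$ cancel, and we obtain
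\begin{align*}
0\leq{}&\int_\Sigma\Big(|\nabla\psi|^2+\psi\langle\nabla\psi,\nabla^\Sigma\ell\rangle+\big(\tfrac14|\nabla^\Sigma\ell|^2+H^2+\Delta\ell-\Ric(\nu,\nu)-|A|^2\big)\psi^2\Big)\\
&+\int_{\partial\Sigma}\Big(H_{\partial\Sigma}-\frac{H_{\partial M}+\partial_\eta\ell-\partial_{\bar\nu}\theta}{\sin\theta}\Big)\psi^2 .
\end{align*}
The fraction is positive by \eqref{eq:theta}. The cross term is at most $\frac1{2(n-2)}|\nabla\psi|^2+\frac{n-2}2|\nabla^\Sigma\ell|^2\psi^2$. Finally, \eqref{eq:delta} gives $\Delta\ell\leq b-\delta-n|\nabla^\Sigma\ell|^2-nH^2$. Since $\frac14+\frac{n-2}2\leq n$, the lemma follows.
\end{proof}

\subsection{Second step: a divergence-free test field}

For $1<p\leq2$ and a function $v$ on $\Sigma$, consider
\begin{equation}\label{eq:flux}
X=(1+|\nabla v|^2)^{\frac{p-2}2}\nabla v,\qquad\dv_\Sigma X=0 .
\end{equation}

\begin{lemma}\label{lem:field}
For $p=\frac{10}9$ there is a smooth solution $v$ of \eqref{eq:flux}, locally constant on $\partial\Sigma$, such that $X\in L^{10}(\Sigma)$ and $X\not\equiv0$.
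\end{lemma}

\begin{proof}
Remove from $\sph^1$ the open arcs of radius $3\sigma$ about $o$ and $-o$. Two closed arcs remain, and $f(\partial\Sigma)$ lies in their union by Lemma~\ref{lem:existence}. Choose a smooth function $\chi_0\colon\sph^1\to[0,1]$ equal to $0$ on one of these arcs and to $1$ on the other. Extend $\chi_0\circ f$ to a smooth function $v_0\colon M\to[0,1]$.

Minimize $\int_\Sigma(1+|\nabla v|^2)^{p/2}$ among functions $v\in W^{1,p}_{\mathrm{loc}}(\Sigma)$ with $0\leq v\leq1$ and $v=v_0$ on $\partial\Sigma$. The function $v_0$ has finite energy, so a minimizer exists by local compactness and lower semicontinuity. Truncation does not increase the energy, and hence the minimizer solves \eqref{eq:flux}. It is locally $C^{1,\alpha}$ up to $\partial\Sigma$ by \cite{Lieb}, and therefore smooth by Schauder theory. As $|X|\leq|\nabla v|^{p-1}$, we have $X\in L^{p/(p-1)}=L^{10}$.

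Since $f$ is essential, there is a closed $(n-2)$-form $\omega$ on $M$ with $\int_{f^{-1}(o)}\omega\neq0$. Apply Stokes' theorem to $\chi_j(v-v_0)\omega$ on $\Sigma$, using \eqref{eq:cutoff}, and then to $dv_0\wedge\omega$ on $\Omega$. This gives
\[
\int_\Sigma dv\wedge\omega=\int_\Sigma dv_0\wedge\omega=-\int_Wdv_0\wedge\omega=\pm\int_{f^{-1}(o)}\omega\neq0 .
\]
For the last equality, note that $W$ contains $\{\Psi<3\sigma\}$ and misses $\{\Psi>\pi-3\sigma\}$, and that $d\chi_0$ has integral $\pm1$ over the arc about $o$. Thus $X\not\equiv0$.
\end{proof}

The next lemma applies to any two-sided hypersurface with boundary. It will be used again, with $p=2$, in Section~\ref{sec:rigidity}.

\begin{lemma}\label{lem:bochner}
Let $v$ be a smooth solution of \eqref{eq:flux} that is locally constant on $\partial\Sigma$. Put $G=\tr(\nabla X\circ\nabla X)$, and $e=X/|X|$ where $X\neq0$. Then, almost everywhere,
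\begin{equation}\label{eq:kato}
G\geq\Big(1+\frac1{n-2}\Big)\big|\nabla|X|\big|^2,\qquad|\nabla_XX|\leq\frac1{p-1}|X|\,\big|\nabla|X|\big| .
\end{equation}
For every compactly supported Lipschitz function $\chi$,
\begin{equation}\label{eq:bochner}
\int_\Sigma\chi^2\big(G+\Ric_\Sigma(X,X)\big)+\int_{\partial\Sigma}H_{\partial\Sigma}\,\chi^2|X|^2=-2\int_\Sigma\chi\langle\nabla\chi,\nabla_XX\rangle .
\end{equation}
Moreover,
\begin{equation}\label{eq:gauss}
\Ric_\Sigma(e,e)\geq b-\Ric(\nu,\nu)-|A|^2+\mathcal V,
\end{equation}
where
\[
\mathcal V=|A|^2-|Ae|^2+HA(e,e)\geq\frac{6-n}4H^2 .
\]
If $H=0$ and $\mathcal V=0$, then $A=0$.
\end{lemma}

\begin{proof}
Write $w=|\nabla v|$ and $|X|=a(w)$. Then $\kappa=a/(wa')$ lies in $[1,\frac1{p-1}]$. Where $w>0$, take an orthonormal frame with $e_1=e$. For all $i$, and for $j,l\geq2$,
\[
\langle\nabla_iX,e_1\rangle=\partial_i|X|,\qquad\langle\nabla_1X,e_j\rangle=\kappa\,\partial_j|X|,\qquad\langle\nabla_jX,e_l\rangle=\frac aw\,v_{jl}.
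\]
The last block is symmetric, has size $n-2$, and has trace $-\partial_1|X|$. Hence
\[
G\geq\Big(1+\frac1{n-2}\Big)(\partial_1|X|)^2+2\kappa\sum_{j\geq2}(\partial_j|X|)^2,
\]
and \eqref{eq:kato} follows. On $\{w=0\}$ we have $G=|\nabla^2v|^2$, and $\nabla|X|=0$ almost everywhere.

Since $\dv X=0$, we have $\dv(\nabla_XX)=G+\Ric_\Sigma(X,X)$. On $\partial\Sigma$ the field $X$ is normal, so $\langle\nabla_XX,\n\rangle=-H_{\partial\Sigma}|X|^2$. The divergence theorem gives \eqref{eq:bochner}.

The Gauss equation reads
\[
\Ric_\Sigma(e,e)=\BiRic(\nu,e)-\Ric(\nu,\nu)+HA(e,e)-|Ae|^2,
\]
which gives \eqref{eq:gauss}. Let $A'$ be the restriction of $A$ to $e^\perp$, and put $y=\tr A'$. Then
\[
\mathcal V=|A'|^2+\sum_{j\geq2}A(e,e_j)^2+H(H-y)\geq\frac{y^2}{n-2}+H^2-Hy\geq\frac{6-n}4H^2 .
\]
If $H=\mathcal V=0$, then $A'=0$ and $A(e,e_j)=0$ for $j\geq2$, and so $A(e,e)=0$ as well.
\end{proof}

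Take $X$ from Lemma~\ref{lem:field}, and put $\psi=\chi_j|X|$ in Lemma~\ref{lem:stability}. Eliminate the boundary integral by \eqref{eq:bochner}, and apply \eqref{eq:kato} and \eqref{eq:gauss}. The terms $b$, $\Ric(\nu,\nu)$ and $|A|^2$ cancel. The coefficient of $H^2$ is $\frac{n-6}4-(n-1)<0$, so that term can be dropped. What remains is
\begin{align*}
\delta\int_\Sigma\chi_j^2|X|^2&+\frac1{2(n-2)}\int_\Sigma\chi_j^2\big|\nabla|X|\big|^2\\
&\leq C\int_\Sigma\Big(\chi_j|\nabla\chi_j|\,|X|\,\big|\nabla|X|\big|+|\nabla\chi_j|^2|X|^2\Big).
\end{align*}
Young's and H\"older's inequalities now yield
\[
\delta\int_\Sigma\chi_j^2|X|^2\leq C\Big(\int_\Sigma|\nabla\chi_j|^{5/2}\Big)^{4/5}\Big(\int_\Sigma|X|^{10}\Big)^{1/5}.
\]
By \eqref{eq:cutoff}, the right-hand side tends to zero. Hence $X\equiv0$, contrary to Lemma~\ref{lem:field}. Theorem~\ref{thm:strict} is proved.

\section{Rigidity}\label{sec:rigidity}

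We now finish the proof of Theorem~\ref{thm:polygon}. By Proposition~\ref{prop:equality}, all faces are minimal and the dihedral angles equal the $\alpha_i$. From here on, only smooth compact hypersurfaces occur.

\subsection{First step: a product collar of each face}

The following foliation argument is of the kind used by Bray--Brendle--Neves \cite{BBN} and Li \cite{Li20}.

\begin{lemma}\label{lem:collar}
Each face has a neighborhood foliated by totally geodesic hypersurfaces, with the face as a leaf. The unit normal of this foliation is parallel. Each leaf is the Riemannian product of one of its boundary components with an interval.
\end{lemma}

\begin{proof}
Consider $F=F_1$, with unit normal $\nu$ pointing into $M$. Choose a vector field $Z$ that is tangent to $F_0$ and $F_2$ and satisfies $\langle Z,\nu\rangle=1$ on $F$. After extending $M$ across $F$, every small function $w$ on $F$ has a graph $\Sigma_w$ along the flow of $Z$. Let $H_w=\dv_{\Sigma_w}\nu$. We always impose the boundary condition that $\Sigma_w$ meet $F_0$ and $F_2$ at the same constant angles as $F$.

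By \eqref{eq:q}, the linearized problem at $w=0$ is
\[
L\phi=-\Delta\phi-\big(\Ric(\nu,\nu)+|A|^2\big)\phi,\qquad\partial_\n\phi+H_{\partial F}\,\phi=0 .
\]
Let $\lambda_1$ be its first eigenvalue, and $\phi_1>0$ a normalized first eigenfunction. If $w>0$, the part of $M$ beyond $\Sigma_w$ is again of type $P$, with the same dihedral angles. Its new face has outward mean curvature $-H_w$. Proposition~\ref{prop:equality} therefore shows that
\begin{equation}\label{eq:nosign}
w>0\ \text{ and }\ H_w\leq0\quad\Longrightarrow\quad H_w\equiv0 .
\end{equation}

The implicit function theorem solves $H_w+(1-\lambda_1)w=t\phi_1$ for small $t$. The solution satisfies $w=t\phi_1+O(t^2)$ and $H_w=t\lambda_1\phi_1+O(t^2)$. Hence $\lambda_1\geq0$ by \eqref{eq:nosign}, and the second eigenvalue is positive. We may therefore also solve
\[
H_{w_t}=c(t)\,\phi_1,\qquad\int_Fw_t\,\phi_1=t ,
\]
with $c(0)=0$ and $w_t=t\phi_1+O(t^2)$. For small $t\geq0$, the graphs $\Sigma_t=\Sigma_{w_t}$ foliate a neighborhood of $F$. By \eqref{eq:nosign}, $c(t)\geq0$.

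Let $\phi>0$ be the normal speed of $\Sigma_t$, and let $L_t$ be its Jacobi operator. Differentiate the mean curvature and the contact angle. Since $F_0$ and $F_2$ are minimal, \eqref{eq:q} gives
\[
L_t\phi=c'(t)\,\phi_1+O(c),\qquad\partial_\n\phi=\big(-H_{\partial\Sigma_t}+O(c)\big)\phi .
\]
Let $v$ be the harmonic function on $\Sigma_t$ equal to $0$ on one boundary component and to $1$ on the other. Put $X=\nabla v$. Integration by parts gives
\begin{align*}
&\int_{\Sigma_t}\frac{L_t\phi}\phi\,|X|^2+\int_{\Sigma_t}\phi^2\Big|\nabla\frac{|X|}\phi\Big|^2\\
&\qquad=\int_{\Sigma_t}\Big(\big|\nabla|X|\big|^2-\big(\Ric(\nu,\nu)+|A|^2\big)|X|^2\Big)+\int_{\partial\Sigma_t}H_{\partial\Sigma_t}|X|^2+O(c).
\end{align*}
Apply Lemma~\ref{lem:bochner} with $p=2$ and $\chi=1$, so that $G=|\nabla X|^2$. Since $b\geq0$, we find
\begin{equation}\label{eq:ode}
c'(t)\int_{\Sigma_t}\frac{\phi_1}\phi|X|^2+\int_{\Sigma_t}\Big(\phi^2\Big|\nabla\frac{|X|}\phi\Big|^2+\frac{|\nabla X|^2}{n-1}+\mathcal V|X|^2\Big)\leq C\,c(t).
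\end{equation}
All quantities depend smoothly on $t$, the first integral is bounded below, and $\mathcal V\geq-Cc^2$. Thus $c'\leq Cc$, and so $c\equiv0$.

Now \eqref{eq:ode} shows that $X$ is parallel, that $\phi$ is constant on each leaf, and that $\mathcal V=0$. In particular $A=0$. A foliation with totally geodesic leaves and leafwise constant normal speed has a parallel unit normal. Finally, $\nabla v$ is nonzero and parallel, and $v$ is constant on each boundary component. Its flow therefore splits the leaf.
\end{proof}

\subsection{Second step: sliding a face across the manifold}

We argue by induction on the number $k$ of faces. Note that any numbers $\beta_i\in(0,\pi)$ with sum $2\pi$ are the exterior angles of a convex polygon, and that there are at least three of them.

By Lemma~\ref{lem:collar}, each face $F_i$ is totally geodesic and isometric to $E_i\times[0,l_i]$. Put $N=E_0$. Let $R_t\subset\R^2$ be the trapezoid of height $t$, with base $[0,l_1]\times\{0\}$ and base angles $\alpha_0,\alpha_1$. Along $N$, let $e$ be the inward conormal of $F_1$ and $\nu$ its inward normal. Define
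\[
\Theta\colon N\times R_t\to M,\qquad\Theta(z,x)=\exp_z(x_1e+x_2\nu).
\]
In the collar of $F_1$ the field $\nu$ is parallel. Since $F_0$ is totally geodesic, the inward conormal of the leaves is parallel along $F_0$. It extends along the leaves to a second parallel field on the collar. Hence, for small $t$, the map $\Theta$ is an isometry onto a closed neighborhood of $F_1$. It sends the lateral sides onto initial product segments of $F_0$ and $F_2$.

Let $t_*$ be the first height at which a lateral side exhausts $F_0$ or $F_2$, or at which the top of $R_t$ shrinks to a point. Let $T\leq t_*$ be the supremum of the heights up to which $\Theta$ is such an isometry and meets $\partial M$ only along the base and the lateral sides. Then $\Theta$ extends to a local isometry on $N\times R_T$.

If the top of $R_T$ is a point, then $F_0$ meets $F_2$. In this case $k=3$, and $\Theta$ is injective with open and closed image. So $M=N\times R_T$.

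Otherwise, the top defines an immersed totally geodesic hypersurface $\Sigma$, disjoint from the earlier leaves. There are two cases.

\smallskip
\emph{Case 1: an interior point of $\Sigma$ lies in $\partial M$.} All dihedral angles are less than $\pi$, so this point is not on an edge, and $\Sigma$ is tangent there to a face $F_j$. Both hypersurfaces are totally geodesic. By connectedness, $\Sigma\subset F_j$. Since $\Sigma$ is transverse to $F_0$ and $F_2$ along its boundary, that boundary lies in $F_j\cap F_0$ and $F_j\cap F_2$. The top therefore covers $F_j$. This covering is injective over $F_j\cap F_0$, and so it is bijective. Again $\Theta$ is injective with open and closed image, and $M=N\times R_T$.

\smallskip
\emph{Case 2: the interior of $\Sigma$ lies in the interior of $M$.} If a lateral side exhausts $F_2$, then $\Sigma$ meets $F_3$ along $E_2$ with exterior angle $\beta_1+\beta_2$. This sum is at most $\pi$, because $\Sigma\subset M$. It cannot equal $\pi$, for then $\Sigma$ would be tangent to $F_3$ and we would be in Case 1. In particular, this does not happen when $k=3$. The same holds for $F_0$. It follows that $\Theta$ is injective on the boundary of the top.

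Next, $\Sigma$ is embedded. Indeed, two sheets through one point must be tangent, because the earlier leaves are embedded and pairwise disjoint. Being totally geodesic, the sheets then coincide. Following them along a path to $\partial M$ would give two boundary points of the top with the same image.

Hence the part $M'$ of $M$ beyond $\Sigma$ is a manifold with corners. Its exterior angles lie in $(0,\pi)$ and sum to $2\pi$. Its edges are homologous in $M$ to $E_1$, up to sign. So $M'$ satisfies the hypotheses of Theorem~\ref{thm:polygon} for some convex polygon. If $T<t_*$, then Lemma~\ref{lem:collar}, applied to $M'$, extends $\Theta$ beyond the height $T$, which is impossible. Thus $T=t_*$, and $M'$ has fewer faces than $M$. By induction, $M'=N'\times Q'$. The two product structures agree on the common face, since both are determined by the distance to one of its boundary components. Therefore $M=N\times(R_T\cup Q')$.

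\smallskip
In every case $M=N\times Q$, where $Q$ is a flat disk with geodesic sides and interior angles $\alpha_i<\pi$. Such a disk is a convex Euclidean polygon. Theorem~\ref{thm:polygon} follows. \qed

\end{document}
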